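# Generic objects of Higgs categories and bases for higher Teichmüller spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller–Liu constructed a Higgs category for the cluster variety of triples of flags, and Christ glued copies of it along a triangulated surface. These categories are expected to categorify the Goncharov–Shen cluster algebras with non-invertible coefficients. We prove this in the following sense. For each simply laced type and each unpunctured surface with at least two marked points on every boundary component, the cluster characters of the general objects of the Higgs category form a basis of the upper cluster algebra with non-invertible coefficients. This basis contains the cluster monomials, does not depend on the triangulation and is permuted by the mapping class group. After localization, it is also permuted by the Goncharov–Shen braid groups.

## 1. Introduction

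Lusztig's semicanonical basis [Lu] is indexed by the irreducible components of the varieties of modules over a preprojective algebra Λ. Geiss–Leclerc–Schröer [GLS] showed that its dual consists of the cluster characters of general Λ-modules. Plamondon [Pl] extended this construction to cluster categories, and Qin [Q] proved that it yields a basis of the upper cluster algebra with invertible coefficients whenever the exchange matrix has full rank and admits a reddening sequence.

Let G be the simply connected group of a simply laced Dynkin diagram Δ and let S be a marked surface. Fock–Goncharov [FG] and Goncharov–Shen [GS] endowed the moduli space of decorated G-local systems on S with a cluster structure. We write U for its upper cluster algebra and Ū ⊂ U for the subalgebra of the elements which are polynomial in the frozen variables.

When S is a triangle, Keller–Liu [KL] proposed a Higgs category, in the sense of Wu [W1], as a categorification of Ū. Christ [C] extended it to a Higgs category H for each unpunctured surface and identified H with the topological Fukaya category of S with values in the 1-cluster category of type Δ. He left open the comparison of the quivers beyond type A and the non-degeneracy of the potential.

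In this paper, we show that the objects of H recover the whole algebra Ū. We assume that S has no punctures and at least two marked points on each boundary component.

**Theorem.**

a) *The cluster characters of the general objects of H form a basis 𝔅 of Ū. It contains all cluster monomials.*

b) *The basis 𝔅 does not depend on the triangulation or on the orientations of Δ used to construct H. It is permuted by the mapping class group of S and by the outer automorphisms of G.*

c) *The products of the elements of 𝔅 with Laurent monomials in the frozen variables form a basis of U. It is permuted by all quasi-cluster automorphisms, in particular by the Goncharov–Shen braid groups.*

The proof has two steps. In section 3, we use Keller–Liu's computation of the boundary category to show that the endomorphism algebra of the canonical cluster-tilting object has only trivial traces. This makes the potential non-degenerate and also unique, so that we never have to follow it through a flip. In section 4, we show that the order of vanishing of a generic character along a frozen variable is the multiplicity of the corresponding projective-injective summand. This singles out Ū inside U.

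For the triangle, part a) is a reformulation of a theorem of Fei [F]. In type A₁, the rigidity of the potential is due to Labardini-Fragoso [LF], and generic bases were studied by Geiss–Labardini-Fragoso–Schröer [GLFS]. Potentials in type Aₙ were considered by Abrikosov [A]. Our use of optimized seeds follows Gross–Hacking–Keel–Kontsevich [GHKK].

The theorem falls short of the strongest form of categorification asked for in [C], namely a bijection between all cluster-tilting objects and the clusters. We do not know whether every cluster-tilting object of H is reachable. Our proof is short because it rests on the main results of [KL], [C], [GS] and [Q], which we state as we need them.

## 2. Preliminaries

### 2.1. Notations and terminology

The ground field is ℂ. A *marked surface* is a compact connected oriented surface with non-empty boundary and finitely many marked points, all on the boundary. We require at least two marked points on each boundary component and exclude the disc with two marked points.

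For an ice quiver with potential (R,F,W), we write J for the frozen Jacobian algebra. We write (R°,W°) for the quiver with potential obtained by deleting the frozen vertices. Its Jacobian algebra is the quotient of J by the frozen idempotents. For an unfrozen vertex k, we put

$$\hat y_k=\prod_{l\to k}x_l\Big/\prod_{k\to l}x_l .$$

### 2.2. Algebras with trivial traces

Let A be a basic finite-dimensional algebra. The span [A,A] of the commutators lies in rad A. We say that A has *trivial traces* if [A,A] = rad A. This property passes to quotients and to finite products.

**Lemma 2.2.1.** *Let e be an idempotent of A. If eAe and A/AeA have trivial traces, so does A.*

*Proof.* Let x ∈ rad A. By the hypothesis on A/AeA, it is congruent modulo [A,A] to an element of AeA. Since aeb ≡ ebae, it is congruent to some y ∈ eAe. Then y lies in eAe ∩ rad A = rad(eAe) = [eAe,eAe]. ∎

For a finite-dimensional Jacobian algebra, having trivial traces means that the potential is *rigid* in the sense of [DWZ]. Rigidity is preserved by mutation [DWZ].

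**Lemma 2.2.2.** *Any two Jacobi-finite rigid potentials W and W′ on a quiver without loops are right equivalent.*

*Proof.* Let Â be the completed path algebra and 𝔪 its arrow ideal. Let G_N be the algebraic group of the automorphisms of Â/𝔪ᴺ fixing the vertices. It acts on the vector space V_N spanned by the cycles of length between 1 and N−1, taken up to rotation.

The tangent space to the orbit of W is spanned by the classes of the p∂ₐW, where a is an arrow and p is a path parallel to a. Such a path is non-trivial because there are no loops. Since u(∂ₐW)v ≡ vu∂ₐW, these classes span the image of the Jacobian ideal. By rigidity, this image is all of V_N. Thus the orbit of W is open, and so is that of W′. Hence the two orbits coincide.

Let X_N ⊂ G_N be the non-empty set of the elements taking W to W′. The images of the X_M, M ≥ N, in X_N form a descending chain of cosets of closed subgroups. This chain is stationary. Therefore the inverse limit of the X_N is non-empty, and any of its elements is a right equivalence. ∎

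### 2.3. Higgs categories and mutations

Let (R,F,W) be a reduced ice quiver with potential without loops such that J is finite-dimensional. We use the following facts.

1) By [W1, KW], the Higgs category H is a Hom-finite Frobenius extriangulated category. Its stable category is the cluster category of (R°,W°). It has a cluster-tilting object T = ⊕Tᵢ with endomorphism algebra J. The summands Pⱼ = Tⱼ at the frozen vertices are the indecomposable projective-injectives.

2) Suppose that J has trivial traces. Then (R,F,W) is rigid, so that no iterated mutation has a 2-cycle through an unfrozen vertex [Pr, section 4]. These mutations are realized by the mutations of T in H, cf. [W2, KW]. In particular, the extended exchange matrices of the cluster-tilting objects reachable from T are related by Fomin–Zelevinsky mutation.

We orient the arrows like the irreducible morphisms of add T. The exchange conflations at an unfrozen vertex k are then

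$$T_k\to E\to T_k^*,\qquad T_k^*\to E'\to T_k,\qquad E=\bigoplus_{k\to l}T_l,\quad E'=\bigoplus_{l\to k}T_l .$$

Each object Z has a *minimal presentation*. This is a conflation T¹ → T⁰ → Z with T⁰, T¹ ∈ add T whose first morphism is radical. The *index* of Z is

$$\operatorname{ind}Z=[T^0]-[T^1]\in\mathbb Z^{R_0},$$

and its *cluster character* [KW] is

$$X_Z=x^{\operatorname{ind}Z}F_Z(\hat y),\qquad F_Z(y)=\sum_d\chi\big(\operatorname{Gr}_d\operatorname{Ext}^1(T,Z)\big)\,y^d .$$

A morphism from an unfrozen summand of T to a projective is radical. Hence a minimal presentation remains minimal in the stable category.

### 2.4. General objects

Let γ ∈ ℤ^{R°₀} have positive part γ₊ and negative part γ₋. An object Z of H is *general of type γ* if its stable image is the cone of a general morphism T^{γ₋} → T^{γ₊}. As usual, a statement on general objects is understood to hold on a dense open subset of this space of morphisms. Thus the general objects are the sums

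$$Z_\gamma\oplus\bigoplus_jP_j^{m_j},\qquad m_j\ge 0,$$

where Z_γ is general of type γ and has no projective summand.

We write F_γ for the generic value of F_Z. For g ∈ ℤ^{R₀} with unfrozen part γ, we put

$$L_g=x^gF_\gamma(\hat y).$$

For an unfrozen vertex k, we define

$$\mu_k(g)=\begin{cases}g+g_k\big([E']-[T_k]-[T_k^*]\big)&\text{if }g_k\ge0,\\ g+g_k\big([E]-[T_k]-[T_k^*]\big)&\text{if }g_k\le0.\end{cases}\tag{2.4.1}$$

This is an element of the split Grothendieck group of add μₖT.

**Theorem 2.4.1** (Plamondon [Pl], Qin [Q]). *Suppose that W° is Jacobi-finite and non-degenerate and that the extended exchange matrix has full rank.*

a) *An object which is general with respect to T is general with respect to μₖT. The element L_g equals the element L_{μₖ(g)} formed in the mutated seed with the mutated potential.*

b) *If R° has a reddening sequence, the L_g, g ∈ ℤ^{R₀}, form a basis of the upper cluster algebra with invertible coefficients.*

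## 3. The Higgs category of a marked surface

### 3.1. The quiver of the triangle

Let Q be an orientation of Δ and let mpr(ℂQ) be the category of morphisms between finitely generated projective ℂQ-modules. The vertices of Keller–Liu's ice quiver R_Q are its indecomposable objects.

The frozen vertices form three *sides*, numbered −1, 0 and 1. They consist of the objects 0 → P, id: P → P and P → 0, respectively.

The arrows of R_Q are the following [KL, section 3.3]:

- the arrows of the Auslander–Reiten quiver;
- a reverse arrow in each mesh;
- a frozen arrow from id_{P′} to id_P for each irreducible morphism P → P′.

**Proposition 3.1.1.** *With frozen arrows read as half-arrows, R_Q is the Goncharov–Shen quiver of the triangle for a reduced expression of w₀ adapted to Q.*

*Proof.* We recall the construction of [GS, section 10] for a reduced expression s_{i₁}⋯s_{i_N}, with associated sequence of positive roots β₁, …, β_N.

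One draws a horizontal line for each vertex of Δ and cuts the line i at each occurrence of the letter i. The resulting intervals are vertices. A letter i contributes an arrow from the interval on its right to the interval on its left. For each neighbour j of i, it also contributes two half-arrows, which complete this arrow to an oriented triangle through the current interval on the line j.

If βₖ is simple, the k-th letter contributes an additional frozen vertex. This vertex completes the horizontal arrow to an oriented triangle of full arrows. Two additional vertices with adjacent simple roots are joined by a half-arrow from the later one to the earlier one.

Now suppose that the expression is adapted to Q. Then the letters correspond to the meshes of Dᵇ(ℂQ) starting at the indecomposable modules, and the k-th module has dimension vector βₖ. The intervals correspond to the indecomposable modules and the shifted projectives, that is, to the vertices of R_Q outside side 0.

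The horizontal arrows are the reverse arrows, and the pairs of half-arrows run through the meshes. An Auslander–Reiten arrow between these vertices lies in two of the meshes, unless it belongs to side −1 or 1, in which case it lies in one. So the quivers agree outside side 0.

Let Mᵢ be the indecomposable projective with top Sᵢ. The object id_{Mᵢ} lies in the mesh starting at a module X exactly when the left minimal almost split map out of X is not injective on the i-th component of the top. This happens exactly for X = Sᵢ. Indeed, a surjection X → Sᵢ extends along this map unless it is a split monomorphism.

Finally, if Mᵢ → Mⱼ is irreducible, then Ext¹(Sⱼ,Sᵢ) ≠ 0, so that Sᵢ precedes Sⱼ. Thus the arrows incident with side 0 agree as well. ∎

### 3.2. The algebra of the triangle

Let J_△ be the endomorphism algebra of the canonical cluster-tilting object of the triangle. It is finite-dimensional [KL]. Let e_△ be the sum of its frozen idempotents. We need three facts.

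**(T1)** *The full subalgebra on each side is the preprojective algebra Λ, and there are no non-zero morphisms from side i to side i−1, where the indices are taken modulo 3.* This is the degree 0 part of the computation of the boundary dg category in [KL, section 3.3].

**(T2)** *The algebra Λ has trivial traces.* This holds because the characteristic is zero, cf. [MOV].

**(T3)** *The algebra J_△/(e_△) has trivial traces.* By [KL, section 5.5], it is the stable endomorphism algebra of the canonical cluster-tilting Λ-module associated with Q. This is the Jacobian algebra of a rigid potential by [BIRS, section 6].

We call a morphism from side i to side i+1 a *corner morphism*, and we attach it to the corner shared by the two sides. By (T1), the composition of two corner morphisms of the same triangle vanishes.

### 3.3. Gluing

Fix an ideal triangulation of S. Since there are no punctures, each triangle has three distinct edges. We number them −1, 0, 1 in the cyclic order given by the orientation of S.

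Christ [C] glues the relative Ginzburg algebras of the triangles by homotopy pushouts along the 2-Calabi–Yau completions attached to the internal edges. He shows that the result is the relative Ginzburg algebra of the amalgamated ice quiver with potential (R,F,W). We take (R,F,W) to be reduced and write H for its Higgs category. The frozen vertices are those on the boundary edges.

By Proposition 3.1.1 and amalgamation, the extended exchange matrix of R is the one which Goncharov–Shen associate with the triangulation.

The functor H⁰ takes homotopy pushouts of connective dg categories to pushouts. Hence J is generated by homomorphic images J_t of J_△, one for each triangle t, and the two copies of Λ at an internal edge have the same image.

**Proposition 3.3.1.** *The algebra J is finite-dimensional and has trivial traces.*

*Proof.* Let e be the sum of the idempotents of the vertices on all edges, both internal and on the boundary.

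Subalgebras J_t of different triangles only meet at such vertices. So eJe is generated by the copies of Λ at the edges and the corner morphisms. The corner morphisms at a given corner form a Λ-bimodule. Therefore eJe is spanned by the copies of Λ and by the compositions c_m⋯c₁, m ≥ 1, of corner morphisms.

Consider two consecutive factors, meeting at an edge ε. If they belong to the same triangle, their composition vanishes by (T1).

Suppose that they belong to distinct triangles t and t′. Let ε run from its end p to its end q as a part of the oriented boundary of t. The corner morphisms of t arriving at ε are attached to p. In the boundary of t′, the edge runs from q to p. So the corner morphisms of t′ leaving ε are attached to p as well.

Thus a non-zero composition runs through consecutive corners at a single marked point, always in the same direction. This point lies on the boundary, so its corners are linearly ordered. In particular, m is bounded. Hence eJe is finite-dimensional, and so is J.

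We claim that each composition c = c_m⋯c₁ lies in [eJe,eJe].

- If its first and last edges differ, it is its own commutator with the idempotent of one of these edges, up to sign.
- Otherwise m ≥ 2, and c is congruent to each of its cyclic permutations. If none of these vanished, the corners of c₁, …, c_m would make a full turn around a marked point. This is impossible at a boundary point.

So eJe/[eJe,eJe] is spanned by the images of the copies of Λ. By (T2), it is spanned by the idempotents. This means that eJe has trivial traces.

The algebra J/JeJ is a quotient of a product of copies of J_△/(e_△). It has trivial traces by (T3). We conclude by Lemma 2.2.1. ∎

**Corollary 3.3.2.** *The facts of section 2.3 apply to H. Moreover, each unfrozen quiver in the Goncharov–Shen mutation class carries a Jacobi-finite rigid potential, which is unique up to right equivalence.*

*Proof.* Trivial traces pass to quotients, so W° is rigid. Rigidity and Jacobi-finiteness are preserved by mutation [DWZ]. The uniqueness is Lemma 2.2.2. ∎

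We also use the following results of Goncharov–Shen [GS].

- The seeds associated with different triangulations, numberings of the sides and reduced expressions are related by mutations.
- Their extended exchange matrices have full rank, since they admit compatible quantizations.
- They have reddening sequences, since the Donaldson–Thomas transformation is a cluster transformation.

Hence Theorem 2.4.1 applies to H.

## 4. Projective summands and frozen valuations

### 4.1. Mutation of indices

The following lemma is the extriangulated form of a computation of Dehy–Keller [DK]. We include the proof because we need the frozen components of the index.

**Lemma 4.1.1.** *Let T¹ → T⁰ → Z be a minimal presentation such that Tₖ is not a summand of both T⁰ and T¹. Then the index of Z with respect to μₖT is μₖ(ind Z).*

*Proof.* Suppose first that Tₖ is not a summand of T¹. Write T⁰ = V ⊕ Tₖᵃ, where V has no summand Tₖ. The composition V ⊕ E′ᵃ → T⁰ → Z is a deflation, and its cocone K fits into a conflation

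$$(T_k^*)^a\to K\to T^1 .$$

This conflation splits because T¹ and Tₖ* lie in add μₖT. So the new index is [V] + a[E′] − a[Tₖ*] − [T¹]. This is the first line of (2.4.1).

Now suppose that Tₖ is not a summand of T⁰. Write T¹ = V ⊕ Tₖᵃ, where V has no summand Tₖ. The homotopy pushout Y of the inflations T¹ → T⁰ and T¹ → V ⊕ Eᵃ fits into conflations

$$T^0\to Y\to (T_k^*)^a,\qquad V\oplus E^a\to Y\to Z .$$

The first one splits. So the new index is [T⁰] + a[Tₖ*] − [V] − a[E]. This is the second line of (2.4.1). ∎

By part a) of Theorem 2.4.1, a general object satisfies the hypothesis of the lemma at each step of any given finite sequence of mutations.

### 4.2. Optimized seeds

We call a seed *optimized* for a frozen vertex j if its quiver has no arrow from an unfrozen vertex to j.

**Lemma 4.2.1.** *Each frozen vertex has an optimized seed.*

*Proof.* Let j lie on the boundary edge ε. The preceding boundary edge ε′ is distinct from ε by our assumption on S. Choose a triangulation containing a triangle whose sides 0 and 1 are ε′ and ε.

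Then j corresponds to an object Mᵢ → 0. Choose Q such that Sᵢ is injective. The arrows ending at j come from the middle term of the mesh which starts at Sᵢ and ends at Mᵢ → 0. This middle term is the sum of rad Mᵢ → 0 and id_{Mᵢ}. Its summands lie on ε and ε′, so they are frozen. ∎

**Lemma 4.2.2.** *Let T be a reachable cluster-tilting object whose seed is optimized for j. Then, for each object Z, the j-th component of ind Z is the multiplicity of Pⱼ as a summand of Z.*

*Proof.* By additivity, we may assume that Z has no projective summand. Let f: T¹ → T⁰ be the first morphism of a minimal presentation.

The object T¹ has no injective summand. Indeed, the projection onto such a summand would extend along f, which is radical.

Suppose that there is a retraction p: T⁰ → Pⱼ. Each path from an unfrozen vertex to j ends with an arrow starting at a frozen vertex. Hence pf = rh, where h: T¹ → I has a projective-injective target and r: I → Pⱼ is radical.

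Since I is injective, we have h = h′f for some h′. Then p − rh′ is still a retraction, and it vanishes on f. So it factors through Z, and Pⱼ is a summand of Z. This is a contradiction.

Thus Pⱼ occurs neither in T⁰ nor in T¹. ∎

### 4.3. Frozen valuations

Let vⱼ be the order of vanishing along xⱼ = 0. This valuation does not depend on the seed because no exchange binomial is divisible by xⱼ. By definition, we have

$$\bar U=\{f\in U\mid v_j(f)\ge0\text{ for all frozen }j\}.$$

For each j, fix a sequence of mutations leading to a seed optimized for j. For g ∈ ℤ^{R₀}, let mⱼ(g) be the j-th component of the image of g under the corresponding composition of the maps (2.4.1).

These maps commute with the addition of frozen vectors. Therefore the map

$$\mathbb Z^{R_0}\to\mathbb Z^{R^\circ_0}\times\mathbb Z^{F_0},\qquad g\mapsto\big(\gamma,(m_j(g))_j\big)\tag{4.3.1}$$

is bijective.

**Proposition 4.3.1.** *For each non-zero finite linear combination f = Σ c_g L_g, we have*

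$$v_j(f)=\min\{m_j(g)\mid c_g\ne0\}.$$

*Proof.* By part a) of Theorem 2.4.1, we may compute in the seed optimized for j. There we have mⱼ(g) = gⱼ, and the exponent of xⱼ in each ŷₖ is non-negative. Hence vⱼ(L_g) ≥ gⱼ.

Let m be the minimum in the statement. The part of f of degree m in xⱼ is

$$\sum_{g_j=m}c_g\,x^g\,\bar F_\gamma(\hat y),$$

where F̄_γ is obtained from F_γ by setting yₖ = 0 whenever there is an arrow j → k. Each F̄_γ has constant term 1.

Since the exchange matrix has full rank, there is a linear form which is positive on the exponents of all the ŷₖ. Among the g with c_g ≠ 0 and gⱼ = m, choose one minimizing this form. Then x^g occurs in the above sum with coefficient c_g. So the sum does not vanish. ∎

## 5. The basis and its symmetries

### 5.1. Proof of part a)

By Theorem 2.4.1, the L_g form a basis of U. By Proposition 4.3.1, those with mⱼ(g) ≥ 0 for all j form a basis of Ū.

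Consider a general object

$$Z=Z_\gamma\oplus\bigoplus_jP_j^{m_j}$$

and put g = ind Z. Then X_Z = L_g. By Lemma 4.1.1, the integer mⱼ(g) is the j-th component of the index of Z in the seed optimized for j. By Lemma 4.2.2, it equals mⱼ.

So the bijection (4.3.1) identifies the set of the indices of general objects with ℤ^{R°₀} × ℕ^{F₀}. Hence their characters are exactly the elements of the above basis of Ū.

The objects of add T are general. By part a) of Theorem 2.4.1, so are the objects of add T′ for each reachable T′. Their characters are the cluster monomials. ∎

### 5.2. Proof of parts b) and c)

By Corollary 3.3.2, in each seed the polynomials F_γ only depend on the unfrozen quiver. Indeed, they can be computed from any Jacobi-finite rigid potential on it.

Consider a second triangulation, with any orientations of Δ. Its quiver carries two such potentials. One is obtained by gluing, and the other by mutating W°. They yield the same polynomials F_γ. By part a) of Theorem 2.4.1, the two triangulations thus yield the same subset {L_g} of U. Intersecting with Ū, we see that they yield the same basis 𝔅.

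By the bijectivity of (4.3.1), the set {L_g} consists of the products of the elements of 𝔅 with frozen Laurent monomials.

Now let σ be a quasi-cluster automorphism of U. By definition, σ preserves the group of frozen Laurent monomials, and there are a seed (R′,x′) and an isomorphism π: R° → R′° such that, for each unfrozen k,

- σ(ŷₖ) = ŷ′_{π(k)};
- σ(xₖ)/x′_{π(k)} is a frozen Laurent monomial.

Thus σ(x^g) = x′^{g′}, where g ↦ g′ is a lattice isomorphism which induces π on the unfrozen parts. Since F_γ only depends on the unfrozen quiver, we obtain

$$\sigma(L_g)=x'^{\,g'}F_{\pi(\gamma)}(\hat y').$$

This is the element L_{g′} formed in the seed (R′,x′). So σ permutes the basis {L_g} of U. If moreover σ permutes the frozen variables, it preserves Ū and therefore permutes 𝔅.

By [GS], the mapping class group and the outer automorphisms of G act by cluster automorphisms, which permute the frozen variables. The braid groups attached to the boundary components act by quasi-cluster automorphisms. This proves b) and c). ∎

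**Remark 5.2.1.** For the triangle, the quotient of H by the objects of two of its sides is mod Λ, cf. [KL, section 5.5]. By [GLS], setting the frozen variables of these two sides equal to 1 takes 𝔅 onto Lusztig's dual semicanonical basis of the coordinate ring of a maximal unipotent subgroup of G. In this sense, 𝔅 extends the dual semicanonical basis to marked surfaces.
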